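\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\St}{\mathrm{St}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\pr}{\operatorname{pr}}

\title[Relative hyperbolicity without finite presentability]{Bounded cohomology characterizes relative hyperbolicity without finite presentability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Franceschini proved that a finitely presented group-pair $(\Gamma,\Gamma')$, with $\Gamma$ finitely generated, is relatively hyperbolic if and only if the comparison map
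$$H^2_b(\Gamma,\Gamma';V)\to H^2(\Gamma,\Gamma';V)$$
is surjective for all bounded $\Gamma$--modules $V$. We remove the assumption of finite presentability, and show that it suffices to test the single module $c_0(\Gamma)$. More generally, the characterization holds for all pairs with finitely many relative generators and countably many relations. Neither of these two conditions can be dropped. In particular, we construct a countable torsion-free locally nilpotent group, containing $\Z^n$ for every $n$, whose cohomology with Banach coefficients vanishes in all degrees at least $2$.
\end{abstract}

\maketitle

\section{Introduction}

Hyperbolicity of a finitely presented group can be read off from its second cohomology. Gersten \cite{Ge} showed that it is equivalent to a vanishing property of $\ell^\infty$--cohomology. Mineyev \cite{Min1,Min2} showed that it is equivalent to the surjectivity of the comparison map $H^2_b(\Gamma;V)\to H^2(\Gamma;V)$ for all bounded $\Gamma$--modules $V$. Mineyev and Yaman \cite{MY} and Franceschini \cite{Fr} extended the latter result to group-pairs, that is, to groups $\Gamma$ equipped with a finite family $\Gamma'$ of subgroups. The main theorem of \cite{Fr} concerns finitely generated $\Gamma$. It says that relative hyperbolicity implies surjectivity in all degrees $k\ge2$, and that surjectivity in degree $2$ for all $V$ implies relative hyperbolicity, \emph{provided that the pair is finitely presented}.

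A hypothesis of this kind appears in all the later results that we know of. Milizia \cite{Mil} characterizes relative hyperbolicity through $\ell^\infty$--cohomology, for finitely presented pairs with $\Gamma$ finitely generated. In the absolute case, Petrosyan and Vankov \cite{PV} weaken finite presentability to type $FP_2(\mathbb Q)$. Milizia, Petrosyan, Sisto and Vankov \cite{MPSV} treat arbitrary graphs, but they assume a finite homological isoperimetric function. For a Cayley graph, this forces the space of real cycles to be a finitely generated module.

We show that no such hypothesis is needed. The terms in the following statement are defined in Sections \ref{s:prel} and \ref{s:graph}.

\begin{theorem}\label{main}
Let $(\Gamma,\Gamma')$ be a group-pair, where $\Gamma$ need not be finitely generated.
\begin{enumerate}
\item[(a)] If $(\Gamma,\Gamma')$ is relatively hyperbolic, then the comparison map
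$$H^k_b(\Gamma,\Gamma';V)\to H^k(\Gamma,\Gamma';V)$$
is surjective for all $k\ge 2$ and all bounded $\Gamma$--modules $V$.
\item[(b)] Suppose that $(\Gamma,\Gamma')$ has a relative presentation with finitely many generators and countably many relations. If the comparison map is surjective in degree $2$ for $V=c_0(\Gamma)$, or for $V=\ell^\infty(\Gamma)$, then $(\Gamma,\Gamma')$ is relatively hyperbolic.
\end{enumerate}
\end{theorem}

The main point is (b). Part (a) is known for finitely generated $\Gamma$ \cite{MY,Fr}, and we deduce the general case from that one. The hypothesis on the presentation in (b) is automatic when $\Gamma$ is finitely generated, so we obtain the following.

\begin{cor}\label{fg}
Let $\Gamma$ be a finitely generated group, and let $\Gamma'$ be any finite non-empty family of subgroups. Then $(\Gamma,\Gamma')$ is relatively hyperbolic if and only if
$$H^2_b(\Gamma,\Gamma';c_0(\Gamma))\to H^2(\Gamma,\Gamma';c_0(\Gamma))$$
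is surjective. In particular, $\Gamma$ is hyperbolic if and only if $H^2_b(\Gamma;c_0(\Gamma))\to H^2(\Gamma;c_0(\Gamma))$ is surjective.
\end{cor}

Thus finite presentability, and finite generation of the groups in $\Gamma'$, become conclusions. The module $c_0(\Gamma)$ cannot be replaced by $\ell^p(\Gamma)$ for any finite $p$ (Remark \ref{lp}).

Our second result shows that both remaining finiteness conditions in (b) are needed. A Banach module is a complete bounded module.

\begin{theorem}\label{sharp}
\
\begin{enumerate}
\item[(a)] There is a group-pair with one relative generator which is not relatively hyperbolic, and whose comparison map is surjective in degree $2$ for all bounded modules.
\item[(b)] There is a countable torsion-free locally nilpotent group $\Gamma$, containing every finitely generated torsion-free nilpotent group, such that
$$H^k(\Gamma;V)=0$$
for all $k\ge2$ and all Banach $\Gamma$--modules $V$. The comparison map of $(\Gamma,\{1\})$ is surjective for all $k\geq 2$ and all bounded $\Gamma$--modules.
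\end{enumerate}
\end{theorem}

A free group of infinite rank already shows that some condition on the generators is necessary. It leaves open the possibility that a countable group with surjective comparison maps is a union of hyperbolic groups, or a graph of hyperbolic groups with finite edge groups. Part (b) excludes both. It also shows that the Stallings--Swan theorem fails for countable groups when only Banach coefficients are used.

The proofs of the converse implication in \cite{Min2,MY,Fr} use a filling norm, which comes from a cocompact $2$--complex. We replace the $2$--cells by an infinite weighted family of circuits in the coned-off Cayley graph, and fill cycles by absolutely convergent series. The resulting inequality is tested against two kinds of cochains. The first kind, $\varphi\,d\psi$ with $\varphi$ and $\psi$ Lipschitz, gives hyperbolicity; this idea is due to Wenger \cite{W1,W2}. The second kind measures angles at cone vertices and gives fineness. For Theorem \ref{sharp} (b) we use jets to build simplices of small volume in nilpotent groups, an idea that we take from Young's work on jet groups \cite{Yo}.

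Sections \ref{s:prel} and \ref{s:graph} contain definitions and elementary lemmas, and Section \ref{s:a} proves Theorem \ref{main} (a). The filling inequality is established in Section \ref{s:fill} and used in Section \ref{s:b} to prove Theorem \ref{main} (b). In Section \ref{s:app} we remove the finiteness hypotheses from the characterizations by $\ell^\infty$--cohomology in \cite{Mil} and \cite[Theorem 1.1]{MPSV}. Section \ref{s:sharp} proves Theorem \ref{sharp}.

\section{Preliminaries}\label{s:prel}

All vector spaces are real. For a set $S$, we write $C_k(S)=\R S^{k+1}$, with the usual boundary operator, and $A_k(S)=\Lambda^{k+1}(\R S)$ for the complex of oriented simplices. Both carry the $\ell^1$--norm $\|\cdot\|$. Coning from a point of $S$ fills any reduced cycle by a chain of no larger norm.

A \textbf{bounded $\Gamma$--module} is a normed space on which $\Gamma$ acts by linear maps of uniformly bounded norm. The spaces $c_0(\Gamma)\subseteq\ell^\infty(\Gamma)$ carry the supremum norm and the left translation action.

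A \textbf{group-pair} $(\Gamma,\Gamma')$ consists of a group and a family $\Gamma'=\{\Gamma_i\}_{i\in I}$ of subgroups, with $I$ finite and non-empty. Put
$$\Omega=\bigsqcup_{i\in I}\Gamma/\Gamma_i,\qquad \Delta=\ker(\R\Omega\to\R),$$
and let $\pi\colon\Gamma\times I\to\Omega$ be the projection. Let $\St_*=C_*(\Gamma\times I)$, let $\St'_*$ be the subcomplex spanned by the tuples lying in a single fibre of $\pi$, and let $\St^\rel_*=\St_*/\St'_*$. Each $\St_k^\rel$ is a free $\R\Gamma$--module, and $\St_0^\rel=0$. We augment this complex by
$$\partial\colon\St_1^\rel\to\Delta,\qquad \partial(x,y)=\pi(y)-\pi(x).$$

\begin{dfn}[\cite{MY,Fr}]
$H^*(\Gamma,\Gamma';V)$ is the cohomology of $\Hom_\Gamma(\St^\rel_*,V)$, and $H_b^*(\Gamma,\Gamma';V)$ is that of the subcomplex of bounded maps. The inclusion induces the \textbf{comparison map}.
\end{dfn}

For $\Gamma'=\{1\}$ and $k\geq2$, the long exact sequence of the pair identifies these spaces with $H^k(\Gamma;V)$ and $H^k_b(\Gamma;V)$. The next three lemmas are standard (compare \cite{MY,Fr,Mil}).

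\begin{lem}\label{cone}
If $k\ge1$ and $z\in\St^\rel_k$ is a cycle of the augmented complex, then $z=\partial a$ with $\|a\|\le(k+2)\|z\|$. In particular, $\St_*^\rel$ is a free resolution of $\Delta$.
\end{lem}

\begin{proof}
Lift $z$ to $\tilde z\in\St_k$ of the same norm. Then $\partial\tilde z$ is a sum of reduced cycles, one in each fibre of $\pi$. Coning each of them inside its fibre gives $y\in\St'_k$ with $\partial y=\partial\tilde z$ and $\|y\|\le(k+1)\|z\|$. Now cone off $\tilde z-y$.
\end{proof}

Evaluation at $1\in\Gamma$ identifies equivariant cochains with values in $\ell^\infty(\Gamma)$ with linear functionals $b\colon\St^\rel_k\to\R$ that are bounded on each $\Gamma$--orbit. The cochain corresponding to $b$ sends $\sigma$ to the function $\gamma\mapsto b(\gamma^{-1}\sigma)$. Bounded cochains correspond to bounded functionals.

\begin{lem}\label{vanish}
$H^k_b(\Gamma,\Gamma';\ell^\infty(\Gamma))=0$ for $k\ge2$.
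\end{lem}

\begin{proof}
Let $b$ be a bounded functional on $\St_k^\rel$ vanishing on boundaries. By Lemma \ref{cone}, $\partial a\mapsto b(a)$ is a well-defined bounded functional on $\partial\St^\rel_k$. A Hahn--Banach extension to $\St^\rel_{k-1}$ is a bounded primitive of $b$.
\end{proof}

\begin{lem}\label{alt}
Suppose that any two distinct points of $\Omega$ have finite common stabilizer, and let $k\ge2$. Then $H^k(\Gamma,\Gamma';V)$ is computed by $\Hom_\Gamma(A_*(\Omega),V)$. A class is in the image of the comparison map if and only if it has a bounded representative in this complex.
\end{lem}

\begin{proof}
Simplices of positive dimension have finite setwise stabilizers, so $(A_k(\Omega))_{k\geq1}$ is a projective resolution of $\Delta$. The map $\pi$ induces a bounded chain map $\St_*^\rel\to A_*(\Omega)$ over $\Delta$.

We construct a bounded equivariant chain map $s$ in the other direction, by induction on the degree. Take one simplex $\tau$ from each orbit. In degree $1$, choose a pair of points above $\tau$. In higher degrees, fill $s(\partial\tau)$ using Lemma \ref{cone}. Average the chosen chain, with signs, over the stabilizer of $\tau$, and extend equivariantly. The two chain maps induce mutually inverse isomorphisms in cohomology, and both preserve boundedness of cochains.
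\end{proof}

\section{Hyperbolic group-pairs and the coned-off graph}\label{s:graph}

A \textbf{relative presentation} $\langle\mathscr A,\Gamma'\mid\mathscr R\rangle$ consists of two sets. The set of generators $\mathscr A\subseteq\Gamma$ is such that
$$\mathbb F=F(\mathscr A)*(*_{i\in I}\Gamma_i)\to\Gamma$$
is onto, and the set of relations $\mathscr R$ normally generates the kernel $N$ of this map. If $\Gamma$ is countable, one can take $\mathscr R=N$, which is countable.

Let $\mathscr A$ be finite. The \textbf{coned-off graph} $K$ has vertex set $\Gamma\sqcup\Omega$. It has an oriented edge from $g$ to $ga$ for each $(g,a)\in\Gamma\times\mathscr A$, and one from $g$ to the \textbf{cone vertex} $\pi(g,i)$ for each $(g,i)\in\Gamma\times I$. This graph is connected, and $\Gamma$ acts freely on its edges, with finitely many orbits. We write $C_1(K)$ for its cellular $1$--chains, with the $\ell^1$--norm, and $Z_1(K)$ for the cycles.

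A \textbf{circuit} is an embedded loop. We identify an oriented circuit $c$ with the corresponding cycle, so that $\|c\|$ is its length. A graph is \textbf{fine} if, for every $n$, each edge lies in only finitely many circuits of length at most $n$.

\begin{dfn}
The pair $(\Gamma,\Gamma')$ is \textbf{relatively hyperbolic} if, for some finite relative generating set, $K$ is hyperbolic and fine.
\end{dfn}

This is Bowditch's definition \cite{Bo}. For finitely generated groups it is equivalent to the hyperbolicity of the cusped graph, which is the definition used in \cite{Fr}; see \cite[Theorem 3.25]{GM}.

\begin{lem}\label{pres}
\
\begin{enumerate}
\item If $\mathscr R$ is countable, then $Z_1(K)$ is spanned by countably many orbits of circuits.
\item If $K$ is hyperbolic and fine, then $\mathscr R$ can be chosen finite, and any two distinct points of $\Omega$ have finite common stabilizer.
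\end{enumerate}
\end{lem}

\begin{proof}
The coned-off graph of $\mathbb F$ is a tree, on which $N$ acts freely with quotient $K$. Hence $\pi_1(K)\cong N$. A subset of $N$ normally generates $N$ in $\mathbb F$ if and only if $K$ becomes simply connected when discs are attached along the $\Gamma$--translates of the corresponding loops. The cycle defined by a loop is a finite sum of circuits, so (1) follows.

A hyperbolic graph becomes simply connected when discs are attached along all circuits of length at most $n$, for $n$ large. If $K$ is fine, these circuits form finitely many orbits, so $\mathscr R$ can be chosen finite. In a fine graph only finitely many geodesics join two given vertices \cite[Proposition 2.1]{Bo}. The common stabilizer of the two vertices permutes the edges of these geodesics freely, so it is finite.
\end{proof}

\section{Proof of part (a) of Theorem \ref{main}}\label{s:a}

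We use \cite[Theorem 1.1 (a)]{Fr}, which is the statement to be proved in the case where $\Gamma$ and the $\Gamma_i$ are finitely generated. The reduction to that case rests on a splitting due to Osin \cite[Theorem 2.44]{Os}, which we recall, and on the method of extending bounded cocycles along a tree used in \cite{BBFIPP}.

Suppose that $K$ is hyperbolic and fine, and choose $\mathscr R$ finite. Let $Q_i\le\Gamma_i$ be generated by the finitely many letters from $\Gamma_i$ that occur in $\mathscr R$. Put $Q'=\{Q_i\}_{i\in I}$ and $Q=\langle\mathscr A,Q'\mid\mathscr R\rangle$. The group $Q$ is finitely generated, and each $Q_i$ embeds in $Q$ because it embeds in $\Gamma$.

Comparing presentations shows that $\Gamma$ is the fundamental group of a star of groups, with central group $Q$, leaf groups $\Gamma_i$ and edge groups $Q_i$. The Bass--Serre tree $T$ has vertex set $\Gamma/Q\sqcup\Omega$, and the neighbours of the vertex $Q$ form the set $\Omega_Q=\bigsqcup_iQ/Q_i$.

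Map $K$ to $T$ by sending $g$ to $gQ$ and fixing $\Omega$. The preimage of the star of $Q$ is the coned-off graph $K_Q$ of $(Q,Q')$. A path that leaves $K_Q$ and returns to it passes twice through the same cone vertex. So $K_Q$ is convex in $K$, hence hyperbolic and fine. Thus $(Q,Q')$ is relatively hyperbolic, and Lemma \ref{alt} applies to both pairs.

Put $\Delta_Q=\ker(\R\Omega_Q\to\R)$. Each element of $\Delta$ is the boundary of a unique $1$--chain in $T$. Splitting this chain among the stars of the vertices $gQ$ gives
$$\Delta=\bigoplus_{gQ\in\Gamma/Q}g\Delta_Q .$$
Therefore $\bigoplus_{gQ} gA_*(\Omega_Q)\to A_*(\Omega)$, in degrees at least $1$, is a map between projective resolutions of $\Delta$. It follows that restriction of cochains to $\Omega_Q$ induces an isomorphism $H^k(\Gamma,\Gamma';V)\to H^k(Q,Q';V)$ for $k\ge2$.

Let $\alpha\in H^k(\Gamma,\Gamma';V)$. By the finitely generated case, its restriction is represented by a bounded cocycle $f\in\Hom_Q(A_k(\Omega_Q),V)$. For $\omega\in\Omega$, let $\pr(\omega)\in\Omega_Q$ be the last vertex before $Q$ on the path from $\omega$ to $Q$ in $T$. Define
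$$\hat f(\omega_0,\dots,\omega_k)=\sum_{gQ\in\Gamma/Q}g\,f\big(\pr(g^{-1}\omega_0),\dots,\pr(g^{-1}\omega_k)\big).$$
Since $f$ is alternating, the term indexed by $gQ$ vanishes unless $gQ$ is the median of $\omega_0,\omega_1,\omega_2$. So at most one term is non-zero, and $\hat f$ is bounded. It is equivariant, and it is a cocycle because each summand is one. It restricts to $f$ on $\Omega_Q$, so it represents $\alpha$. \qed

\section{A filling inequality on $K$}\label{s:fill}

In this section and the next, $\mathscr A$ is finite and $\mathscr R$ is countable. We assume that
\begin{equation}\label{star}\tag{$*$}
H^2(\Gamma,\Gamma';c_0(\Gamma))\to H^2(\Gamma,\Gamma';\ell^\infty(\Gamma))\quad\text{is the zero map.}
\end{equation}
By Lemma \ref{vanish}, each of the two surjectivity hypotheses in Theorem \ref{main} (b) implies \eqref{star}.

\begin{lem}\label{auto}
Let $f\colon Z_1(K)\to\R$ be linear. Suppose that for every $z\in Z_1(K)$ the function $\gamma\mapsto f(\gamma^{-1}z)$ belongs to $c_0(\Gamma)$. Then $f$ is bounded for the $\ell^1$--norm.
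\end{lem}

\begin{proof}
As $\St_1^\rel$ is free and $K$ is connected, there is an equivariant linear map $q\colon\St_1^\rel\to C_1(K)$ with $\partial q(x,y)=\pi(y)-\pi(x)$. The functional $f\circ q\circ\partial$ on $\St_2^\rel$ defines a cocycle with values in $c_0(\Gamma)$. By \eqref{star} it equals $b\circ\partial$, for some functional $b$ on $\St_1^\rel$ that is bounded on orbits. By Lemma \ref{cone},
\begin{equation}\label{fq}
f(q\zeta)=b(\zeta)\qquad\text{for every cycle }\zeta\in\St_1^\rel .
\end{equation}

Fix $i_0\in I$. Define $t\colon C_0(K)\to C_1(K)$ by sending cone vertices to $0$, and $g\in\Gamma$ to the edge from $g$ to $\pi(g,i_0)$. For each edge $e$ we have $\partial(e+t\partial e)\in\Delta$. Since $C_1(K)$ is free, there is an equivariant linear map $s\colon C_1(K)\to\St_1^\rel$ with $\partial s(e)=\partial(e+t\partial e)$. Then
$$r(e)=e+t\partial e-qs(e)$$
defines an equivariant linear map $r\colon C_1(K)\to Z_1(K)$.

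If $z\in Z_1(K)$, then $s(z)$ is a cycle and $z=r(z)+qs(z)$. By \eqref{fq}, $f(z)=(f\circ r+b\circ s)(z)$. The functional $f\circ r+b\circ s$ is bounded on each of the finitely many orbits of edges, so it is bounded on $C_1(K)$.
\end{proof}

By Lemma \ref{pres} we can choose orbits $\mathscr C_1,\mathscr C_2,\dots$ of oriented circuits, finite or countable in number, whose union $\mathscr C$ spans $Z_1(K)$. Define a \textbf{weight} on $\mathscr C$ by
$$w(c)=j+\|c\|^2\qquad\text{for }c\in\mathscr C_j .$$
It is $\Gamma$--invariant, and each of its sublevel sets consists of finitely many orbits.

\begin{prop}\label{fill}
There is $M\geq 0$ such that every $z\in Z_1(K)$ is the sum of a series $\sum_{c\in\mathscr C}a_cc$, absolutely convergent in the $\ell^1$--norm, with $\sum_c|a_c|w(c)\le M\|z\|$. Consequently, every bounded real $1$--cochain $u$ on $K$ satisfies
\begin{equation}\label{test}
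|u(z)|\le M\|z\|\,\sup_{c\in\mathscr C}\frac{|u(c)|}{w(c)}\qquad\text{for all }z\in Z_1(K).
\end{equation}
\end{prop}

\begin{proof}
Let $Y$ be the space of linear maps $f\colon Z_1(K)\to\R$ such that $c\mapsto f(c)/w(c)$ belongs to $c_0(\mathscr C)$. The map $f\mapsto f/w$ is injective. Its image is closed in $c_0(\mathscr C)$, being defined by the linear relations among circuits, each of which involves finitely many coordinates. So $Y$ is a Banach space for the norm $\|f\|_w=\sup_c|f(c)|/w(c)$.

Circuits have finite stabilizers and $w$ is constant on orbits. Hence, for $f\in Y$ and $c\in\mathscr C$, the function $\gamma\mapsto f(\gamma^{-1}c)$ is in $c_0(\Gamma)$. Since $\mathscr C$ spans $Z_1(K)$, Lemma \ref{auto} shows that each $f\in Y$ is bounded for the $\ell^1$--norm. Apply the uniform boundedness principle to the continuous functionals $f\mapsto f(z)$ on $Y$, for $\|z\|\le1$. We obtain $M$ such that
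$$|f(z)|\le M\|z\|\,\|f\|_w\qquad\text{for all }f\in Y,\ z\in Z_1(K).$$

Fix $z$. By the Hahn--Banach theorem and the duality $c_0(\mathscr C)^*=\ell^1(\mathscr C)$, there are numbers $a_c$ with $\sum_c|a_c|w(c)\le M\|z\|$ and
\begin{equation}\label{repr}
f(z)=\sum_{c\in\mathscr C}a_cf(c)\qquad\text{for all }f\in Y.
\end{equation}

For an edge $e$, let $f_e(z')$ be the coefficient of $e$ in the cycle $z'$. We have $|f_e(c)|\le1$ on $\mathscr C$. Since $\Gamma$ acts freely on edges, $f_e$ is non-zero on only finitely many circuits of each $\mathscr C_j$. As $w\geq j$ on $\mathscr C_j$, it follows that $f_e\in Y$. So \eqref{repr} shows that $z=\sum_ca_cc$ edge by edge. The series converges absolutely because $\|c\|\le w(c)$. Evaluating $u$ on it term by term gives \eqref{test}.
\end{proof}

\section{Proof of part (b) of Theorem \ref{main}}\label{s:b}

We deduce from \eqref{test} that $K$ is hyperbolic and fine.

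\subsection{Hyperbolicity}

Let $X$ be a connected graph. Let $\varphi$ and $\psi$ be $1$--Lipschitz functions on its vertex set, with $\varphi$ bounded. Define a bounded $1$--cochain by
$$(\varphi\,d\psi)(e)=\frac{\varphi(e^-)+\varphi(e^+)}2\,\big(\psi(e^+)-\psi(e^-)\big),$$
where $e$ goes from $e^-$ to $e^+$. Adding a constant to $\varphi$ does not change the value on a cycle. So, given a circuit $c$, we may assume that $\varphi$ vanishes at one of its vertices, and we get
\begin{equation}\label{quad}
|(\varphi\,d\psi)(c)|\le\|c\|^2 .
\end{equation}

The following lemma is a discrete variant of the criteria in \cite[Proposition 3.1]{W1} and \cite[Theorem 5.1]{W2}.

\begin{lem}\label{hyp}
Suppose that $|(\varphi\,d\psi)(z)|\le M\|z\|$ for all $\varphi,\psi$ as above and all $z\in Z_1(X)$. Then $X$ is hyperbolic.
\end{lem}

\begin{proof}
Let $\beta(0),\dots,\beta(l)$ be the vertices of a path satisfying
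\begin{equation}\label{qg}
d(\beta(t),\beta(t'))\ge|t-t'|/3 ,
\end{equation}
and let $\alpha$ be a geodesic with the same endpoints. Let $p=\beta(t_0)$ be a vertex of $\beta$ at maximal distance $D$ from $\alpha$. We claim that $D\le84M$.

Put $t^-=\max(0,t_0-6D)$ and $t^+=\min(l,t_0+6D)$. Join $\beta(t^\pm)$ to nearest vertices of $\alpha$ by geodesics, which have length at most $D$. These two geodesics, the path $\beta|_{[t^-,t^+]}$ and a subsegment of $\alpha$ form a loop of length at most $2D+12D+14D=28D$. Let $z$ be the corresponding cycle. Define
$$\varphi(x)=\max(0,D-d(x,p)),\qquad \psi(x)=\min_t\big(t/3+d(x,\beta(t))\big).$$
Both functions are $1$--Lipschitz, and $\psi(\beta(t))=t/3$ by \eqref{qg}.

The function $\varphi$ vanishes on $\alpha$. It also vanishes on the two connecting geodesics: either $\beta(t^\pm)$ is an endpoint of $\alpha$, or it is at distance at least $2D$ from $p$. Finally, $t^-\le t_0-D$ and $t^+\ge t_0+D$, because the endpoints of $\beta$ lie on $\alpha$. Hence
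$$(\varphi\,d\psi)(z)=\frac13\sum_{t=t^-}^{t^+}\varphi(\beta(t))\ge\frac13\sum_{|j|\le D}(D-|j|)=\frac{D^2}3 .$$
So $D^2/3\le28MD$, which proves the claim.

Now consider a geodesic triangle whose corners $x,y,v$ are vertices, and let $p$ be a vertex of $[x,y]$ nearest to $v$. For vertices $u\in[v,p]$ and $u'\in[p,x]$ we have $d(u,p)\le d(u,u')$, and therefore $d(u,p)+d(p,u')\le3d(u,u')$. So the path $[v,p]\cup[p,x]$ satisfies \eqref{qg}, and the vertices of $[p,x]$ lie within $84M$ of $[v,x]$. In the same way, the vertices of $[p,y]$ lie within $84M$ of $[v,y]$. Thus triangles are uniformly slim.
\end{proof}

Since $w(c)\ge\|c\|^2$, inequalities \eqref{test} and \eqref{quad} show that $K$ satisfies the hypothesis of Lemma \ref{hyp}. So $K$ is hyperbolic.

\subsection{Fineness}

Fix $i\in I$. Suppose that a circuit $c$ passes through a cone vertex in $\Gamma/\Gamma_i$, and let $h,h'\in\Gamma$ be the two neighbours of that vertex in $c$. We call $h^{-1}h'\in\Gamma_i$ and its inverse \textbf{$i$--angles} of $c$. The set of $i$--angles of $c$ is finite and depends only on the orbit of $c$.

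For $h\in\Gamma_i$, define $\lambda_i(h)\in[0,\infty]$ as the infimum of $w(c_1)+\dots+w(c_r)$ over all factorizations $h=\theta_1\cdots\theta_r$ in which $\theta_l$ is an $i$--angle of $c_l\in\mathscr C$. In particular $\lambda_i(1)=0$. Since $w\ge1$ and its sublevel sets consist of finitely many orbits, the set $\{\lambda_i\le t\}$ is finite for every real $t$.

\begin{lem}\label{angle}
Every $i$--angle $\theta$ of a circuit $z$ of $K$ satisfies $\lambda_i(\theta)\le M\|z\|$.
\end{lem}

\begin{proof}
For $h\in\Gamma_i$, let $e_h$ be the edge from $h$ to the cone vertex $v=\pi(1,i)$. After translating $z$, we may assume that its two edges at $v$ are $e_1$ and $e_\theta$. For $L>0$, define a bounded cochain by $u(e_h)=\min(\lambda_i(h),L)$ for $h\in\Gamma_i$, and $u=0$ on all other edges.

A circuit $c\in\mathscr C$ visits $v$ at most once. So $u(c)$ is either $0$ or of the form $u(e_h)-u(e_{h'})$, where $h^{-1}h'$ is an $i$--angle of $c$. In the latter case $\lambda_i(h')\le\lambda_i(h)+w(c)$, and symmetrically. Hence $|u(c)|\le w(c)$, and \eqref{test} gives
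$$\min(\lambda_i(\theta),L)=|u(z)|\le M\|z\|.$$
Now let $L\to\infty$.
\end{proof}

By Lemma \ref{angle}, only finitely many angles occur in circuits of length at most $n$. Follow such a circuit, starting from a given edge. At a cone vertex the next edge is determined by the angle, and every other vertex has finite valence. So there are finitely many choices at each step, and $K$ is fine. This proves Theorem \ref{main} (b). \qed

\section{Applications}\label{s:app}

Corollary \ref{fg} follows at once from Theorem \ref{main}, since finitely generated groups are countable.

Recall that the $\ell^\infty$--cohomology of a pair is $H^*_{(\infty)}(\Gamma,\Gamma';\R)=H^*(\Gamma,\Gamma';\ell^\infty(\Gamma))$. Theorem \ref{main} and Lemma \ref{vanish} give the following strengthening of the characterization in \cite{Mil}.

\begin{cor}
Suppose that $(\Gamma,\Gamma')$ has a relative presentation with finitely many generators and countably many relations. Then it is relatively hyperbolic if and only if $H^2_{(\infty)}(\Gamma,\Gamma';\R)=0$.
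\end{cor}

For a connected graph $X$ with vertex set $X^0$, the space $H^*_{(\infty)}(X;\R)$ is defined in \cite{MPSV} using those functionals on $C_*(X^0)$ which, for every $R$, are bounded on the tuples of diameter at most $R$. Our method shows that the isoperimetric hypothesis in \cite[Theorem 1.1]{MPSV} can be omitted.

\begin{theorem}
A connected graph $X$ is hyperbolic if and only if $H^2_{(\infty)}(X;\R)=0$.
\end{theorem}

\begin{proof}
The vanishing for hyperbolic graphs is part of \cite[Theorem 1.1]{MPSV}. For the converse we may assume that $X$ is simplicial. Let $Y$ be the Banach space of linear maps $f\colon Z_1(X)\to\R$ for which $\|f\|_Y=\sup_c|f(c)|/\|c\|^2$ is finite, where $c$ ranges over all circuits. For each pair of vertices, let $q(x,y)$ be the chain of a geodesic from $x$ to $y$.

Let $f\in Y$. If a triple $\sigma$ has diameter at most $R$, then $q\partial\sigma$ is a sum of circuits of total length at most $3R$. So $f\circ q\circ\partial$ is an $\ell^\infty$--cocycle. By hypothesis it equals $b\circ\partial$, where $b$ is bounded on pairs of adjacent vertices. Regard edges as pairs of vertices. Every $z\in Z_1(X)$ is then a boundary in $C_*(X^0)$ and satisfies $q(z)=z$. Hence $f(z)=b(z)$, and $f$ is bounded for the $\ell^1$--norm.

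The uniform boundedness principle gives $M$ with $|f(z)|\le M\|f\|_Y\|z\|$ for all $f$ and $z$. By \eqref{quad}, Lemma \ref{hyp} applies.
\end{proof}

\begin{rem}\label{lp}
Let $1\le p<\infty$, let $F$ be free of rank $2$, and let $W$ be a Banach space. By non-amenability, the coboundary map $\ell^p(F;W)\to\ell^p(F;W)^2$ is bounded below, so its cokernel $W'$ is a Banach space. For any group $G$, the Hochschild--Serre spectral sequence then gives
$$H^k(F\times G;\ell^p(F\times G;W))\cong H^{k-1}(G;\ell^p(G;W')).$$
Applying this twice shows that $H^2(\Gamma;\ell^p(\Gamma))=0$ for $\Gamma=F\times F\times F$. So Corollary \ref{fg} is false with $\ell^p(\Gamma)$ in place of $c_0(\Gamma)$.
\end{rem}

\section{Proof of Theorem \ref{sharp}}\label{s:sharp}

\subsection{Uncountably many relations}

Let $H$ be the group of all permutations of $\N$. By a theorem of Bergman \cite{Be} (see also \cite{Co}), every symmetric subadditive function $H\to[0,\infty)$ is bounded. Put $\Gamma=H\times\Z/2$ and $\Gamma'=\{H\}$. This pair has one relative generator. It is not relatively hyperbolic by Lemma \ref{pres} (2), since $H$ fixes both points of $\Omega$.

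Let $V$ be a bounded $\Gamma$--module. The restriction $H^2(\Gamma;V)\to H^2(H;V)$ is injective, because $H$ has finite index. By the long exact sequence of the pair, each class in $H^2(\Gamma,\Gamma';V)$ is therefore represented by $\delta\tilde u$, where $u\in\Hom_\Gamma(\St'_1,V)$ is a cocycle and $\tilde u$ is its extension by zero to $\St_1$. The function
$$h\mapsto\sup_{\gamma\in\Gamma}\|\gamma\,u(1,h)\|$$
on $H$ is symmetric and subadditive, hence bounded. So $u$ and $\delta\tilde u$ are bounded. This proves part (a). \qed

\subsection{Cocycles of slow growth}

The rest of the paper is devoted to part (b). Cochains on a group are homogeneous and equivariant, and we extend them multilinearly to the group algebra. Every cocycle is cohomologous to an alternating one.

Let $\UT_n$ denote the group of upper unitriangular $n\times n$ matrices. For a finite non-empty set $\sigma\subseteq\UT_n(\Z)$, let $\size(\sigma)\ge1$ be the largest absolute value of an entry of $h^{-1}h'$, for $h,h'\in\sigma$. It is invariant under left translations.

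\begin{prop}\label{slow}
Let $n\ge2$, $k\geq 1$ and $H=\UT_n(\Z)$. There is a finitely generated torsion-free nilpotent group $G=G(n,k)$, containing $H$ with infinite index, with the following property. If $V$ is a bounded $G$--module and $1\le p\le k$, then the restriction to $H$ of any class in $H^p(G;V)$ is represented by an alternating cocycle $f$ such that, for some constant $C$,
\begin{equation}\label{growth}
\|f(\sigma)\|\le C\size(\sigma)^{1/(2n)}\qquad\text{for all simplices }\sigma .
\end{equation}
\end{prop}

\begin{proof}
Put $d=k+1$ and $m=2kn^2$. In Steps 1--3, constants $C$ depend only on $n$, $k$ and choices made once and for all.

\smallskip\noindent\emph{Step 1: the group.}
Let $\mathfrak n$ be the algebra of strictly upper triangular $n\times n$ matrices whose $(a,b)$--entry is a real polynomial on $\R^d$ of degree at most $m(b-a)$. Let $\mathfrak n_\Z$ be the subring where all coefficients are integers. The group $\R^d$ acts on $\mathfrak n$ by $(x\cdot P)(y)=P(y-x)$. Put
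$$\mathbb G=(1+\mathfrak n)\rtimes\R^d,\qquad G=(1+\mathfrak n_\Z)\rtimes\Z^d .$$
Then $G$ is a torsion-free polycyclic group and a cocompact lattice in $\mathbb G$. It contains $H$ as the group of constant matrices, and $h(P,x)=(hP,x)$ for $h\in H$.

To see that $G$ is nilpotent, give the monomial $y^\alpha$ in position $(a,b)$ the weight $(m+1)(b-a)-|\alpha|\ge1$. Let $\mathfrak n_j$ be spanned by the monomials of weight at least $j$. Then $\mathfrak n_i\mathfrak n_j\subseteq\mathfrak n_{i+j}$, and $x\cdot P-P\in\mathfrak n_{j+1}$ for $P\in\mathfrak n_j$. So $\mathbb G\supseteq 1+\mathfrak n_1\supseteq1+\mathfrak n_2\supseteq\cdots$ is a finite central series.

Fix a left-invariant Riemannian metric on $\mathbb G$. The speed of a curve $(P,x)$ is comparable to $|\dot x|+|(-x)\cdot(P^{-1}\dot P)|$, where $\mathfrak n$ is normed by the coefficients.

\smallskip\noindent\emph{Step 2: jets.}
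Let $g$ be a smooth map from an open subset of $\R^d$ to $\UT_n(\R)$. Let
$$T_xg(y)=\sum_{|\alpha|\le m}\frac{\partial^\alpha g(x)}{\alpha!}(y-x)^\alpha$$
be its Taylor polynomial, and put $J_g(x)=(T_xg,x)\in\mathbb G$. We have $J_{hg}=hJ_g$ for $h\in H$. Differentiating in $x$, the sum telescopes:
$$\frac{\partial}{\partial x_l}T_xg(y)=\sum_{|\alpha|=m}\frac{\partial_l\partial^{\alpha}g(x)}{\alpha!}(y-x)^\alpha .$$
The entries of the inverse of a unitriangular matrix are polynomials of degree at most $n-1$ in its entries. Hence
\begin{equation}\label{jet}
\|d_xJ_g\|\le C\Big(1+\max_{|\alpha|\le m}|\partial^\alpha g(x)|^{n-1}\cdot\max_{|\alpha|=m+1}|\partial^\alpha g(x)|\Big).
\end{equation}

\smallskip\noindent\emph{Step 3: simplices in $\mathbb G$.}
Write $y=(y_0,\dots,y_k)$ for points of $\R^d$. Take a smooth partition of unity $\chi_0,\dots,\chi_k$ on the hyperplane $\sum_jy_j=1$, with $\chi_i$ supported in $\{y_i>1/(k+2)\}$. Extend it to the half-space $\sum_jy_j>0$ by homogeneity of degree $0$. For $x\neq0$ with non-negative coordinates, put $|x|=\sum_jx_j$. Then $|\partial^\alpha\chi_i(x)|\le C|x|^{-|\alpha|}$ for $|\alpha|\le m+1$.

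Let $\sigma\subseteq H$ be a set of $p+1\le k+1$ elements, viewed as a geometric simplex. For a face $\tau$, let $h_\tau\in\UT_n(\R)$ be the average of the matrices in $\tau$, and put
$$L_\tau=\size(\tau)^{n/(m+1)}\geq1 .$$
A top simplex of the barycentric subdivision of $\sigma$ is a flag $\tau_0\subset\dots\subset\tau_p$, with $\dim\tau_i=i$. Write its barycentric coordinates as $t=(t_0,\dots,t_p,0,\dots,0)\in\R^d$. On this simplex we define
$$g=\sum_{i\le p}\chi_ih_{\tau_i}+\sum_{i>p}\chi_i\,\mathrm{Id},\qquad x(t)=\Big(\sum_{i\le p}t_iL_{\tau_i}\Big)\,t,\qquad F_\sigma(t)=J_g(x(t)).$$

If $t_i=0$, then $\chi_i$ vanishes near $x(t)$. So $F_\sigma(t)$ depends only on those $\tau_i$ for which $t_i>0$. It follows that these formulas define a continuous piecewise smooth map $F_\sigma\colon\sigma\to\mathbb G$, whose restriction to a face $\tau$ is $F_\tau$. The construction is $H$--equivariant.

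We claim that, on each simplex of the subdivision,
\begin{equation}\label{lip}
\|dF_\sigma\|\le CL_\sigma .
\end{equation}
By equivariance we may assume that $\tau_0=\{1\}$, so that the entries of $h_{\tau_j}$ are at most $\size(\tau_j)$ in absolute value. Let $x=x(t)$, and let $i$ be the largest index such that $x$ lies in the support of $\chi_i$. Then $t_i>1/(k+2)$, so $i\le p$ and $|x|\ge L_{\tau_i}/(k+2)$. Also $|x|\ge1$. Near $x$ we have $g=\sum_{j\le i}\chi_jh_{\tau_j}$, whence
$$|\partial^\alpha g(x)|\le C\size(\tau_i)\,|x|^{-|\alpha|}\qquad\text{for }|\alpha|\le m+1 .$$
By \eqref{jet} and the definition of $L_{\tau_i}$,
$$\|d_xJ_g\|\le C\big(1+\size(\tau_i)^n|x|^{-m-1}\big)\le C' .$$
The derivative of $t\mapsto x(t)$ has norm at most $CL_\sigma$, and \eqref{lip} follows.

\smallskip\noindent\emph{Step 4: integration.}
Choose a smooth $G$--equivariant partition of unity $(\rho_\gamma)_{\gamma\in G}$ on $\mathbb G$ with compact supports. Put $\rho=\sum_\gamma\rho_\gamma\,\gamma\colon\mathbb G\to\R G$. The formula
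$$\omega_p(v_1,\dots,v_p)=p!\;\rho\wedge d\rho(v_1)\wedge\dots\wedge d\rho(v_p)$$
defines an equivariant $p$--form with values in $A_p(G)$. Locally it takes values in a finite-dimensional subspace. Since $\rho$ has augmentation $1$ and $d\rho$ has augmentation $0$, both $\partial\omega_p$ and $d\omega_{p-1}$ equal $p!\,d\rho(v_1)\wedge\dots\wedge d\rho(v_p)$. By Stokes' theorem,
$$\Theta_p(\sigma)=\int_\sigma F_\sigma^*\omega_p$$
defines an augmentation-preserving $H$--equivariant chain map $A_*(H)\to A_*(G)$ in degrees at most $k$. The modules $A_*(H)$ are free and the augmented complex $A_*(G)$ is exact. So $\Theta$ is equivariantly homotopic to the inclusion in these degrees.

Let $f_0$ be an alternating $p$--cocycle on $G$. Then $f=f_0\circ\Theta_p$ is cohomologous to $f_0|_H$. The $V$--valued form $f_0\circ\omega_p$ is bounded, because it is equivariant and $G$ is cocompact. By \eqref{lip}, $\|f(\sigma)\|$ is at most a constant times $L_\sigma^p$. Since $pn/(m+1)\le1/(2n)$, this gives \eqref{growth}.
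\end{proof}

\subsection{Averaging}

\begin{lem}\label{avg}
Let $H=\UT_n(\Z)$, let $V$ be a Banach $H$--module, and let $f$ be an alternating $p$--cocycle satisfying \eqref{growth}. If $p=1$, then $f$ is a pointwise limit of coboundaries. If $p\ge2$, then $f$ is a coboundary.
\end{lem}

\begin{proof}
For an integer $R\ge1$, let $\mu_R\in\R H$ be the uniform probability measure on the box
$$B_R=\{h\in H:|h_{ab}|\le R^{b-a}\text{ for all }a<b\}.$$
Fix $x_0,\dots,x_p\in H$. The constants below may depend on these points and on $f$, but not on $R$.

Left multiplication by a fixed element changes the $(a,b)$--entry of $h\in B_R$ by at most $CR^{b-a-1}$. Hence
\begin{equation}\label{folner}
\|x_j\mu_R-x_l\mu_R\|\le C/R .
\end{equation}
Bounds of the form $|h_{ab}|\le CR^{b-a}$ are preserved, up to the constant, by products and inverses. So $\bigcup_jx_jB_{2R}$ has size at most $CR^{n-1}$, and $\|f\|\le CR^{1/2}$ on simplices with vertices in this set.

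Consider a value of $f$ whose arguments all have the form $x_j\nu$, with $\nu\in\{\mu_R,\mu_{2R}\}$. Suppose that two of the arguments, $x_j\nu$ and $x_l\nu$, involve the same $\nu$. As $f$ is alternating, we may replace one of them by $x_j\nu-x_l\nu$. By \eqref{folner}, such a value has norm at most $CR^{-1/2}$.

For finitely supported probability measures $\mu,\nu$ on $H$, define equivariant cochains by
\begin{align*}
f_\mu(x_0,\dots,x_p)&=f(x_0\mu,\dots,x_p\mu),\\
\Pi_{\mu,\nu}(x_0,\dots,x_{p-1})&=\sum_{i=0}^{p-1}(-1)^if(x_0\mu,\dots,x_i\mu,x_i\nu,\dots,x_{p-1}\nu).
\end{align*}
Since $f$ is a cocycle, the prism formula gives $\delta\Pi_{\mu,\nu}=f_\nu-f_\mu$. The estimate above shows that $f_{\mu_R}\to0$ pointwise. Denote by $1$ the Dirac mass at the identity. Then $f=f_{\mu_R}-\delta\Pi_{1,\mu_R}$ is a pointwise limit of coboundaries.

If $p\ge2$, each term of $\Pi_{\mu_R,\mu_{2R}}$ has at least three arguments, and two of them involve the same measure. So $\Pi_{\mu_R,\mu_{2R}}$ is pointwise $O(R^{-1/2})$. Since $V$ is complete, the series
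$$\Pi=\Pi_{1,\mu_1}+\sum_{j\ge0}\Pi_{\mu_{2^j},\mu_{2^{j+1}}}$$
converges pointwise, and $\delta\Pi=-f$.
\end{proof}

\subsection{The limit group}

Every finitely generated torsion-free nilpotent group embeds in $\UT_n(\Z)$ for some $n$ \cite[Chapter 5]{Se}. Starting with $n_1=2$, we can therefore choose inclusions
$$H_j=\UT_{n_j}(\Z)\le G(n_j,j)\le H_{j+1}=\UT_{n_{j+1}}(\Z).$$
Let $\Gamma=\bigcup_jH_j$. This group is countable, torsion-free and locally nilpotent. The Hirsch lengths of the $H_j$ increase strictly, so $n_j\to\infty$, and $\Gamma$ contains every finitely generated torsion-free nilpotent group.

Let $V$ be a Banach $\Gamma$--module. By Proposition \ref{slow} and Lemma \ref{avg}, for $1\le p\le j$ the restriction to $H_j$ of a $p$--cocycle on $H_{j+1}$ is a pointwise limit of coboundaries. It is a coboundary if $p\ge2$.

We conclude with the Mittag-Leffler argument. Let $f$ be a $p$--cocycle on $\Gamma$, with $p\ge2$. For each $j\ge p$, choose a cochain $g_j$ on $H_j$ with $\delta g_j=f|_{H_j}$. Choose also increasing finite sets $E_j\subseteq H_j^{p}$ whose union is $\Gamma^p$.

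The difference $g_{j+2}-g_{j+1}$ is a $(p-1)$--cocycle on $H_{j+1}$. So it is within $2^{-j}$, on $E_j$, of $\delta u$ for some cochain $u$ on $H_j$. Extend $u$ to an equivariant cochain on $H_{j+2}$, and replace $g_{j+2}$ by $g_{j+2}-\delta u$. Doing this for $j=p,p+1,\dots$ in turn, we obtain primitives with $\|g_{j+2}-g_{j+1}\|\le2^{-j}$ on $E_j$. They converge pointwise to a cochain $g$ on $\Gamma$ with $\delta g=f$. Hence $H^p(\Gamma;V)=0$.

Finally, let $V$ be any bounded $\Gamma$--module, and let $f$ be a $V$--valued $p$--cocycle with $p\geq2$. Then $f=\delta g$, where $g$ takes values in the completion of $V$. Choose a $V$--valued cochain $g'$ that is within distance $1$ of $g$ on a set of orbit representatives. Then $g-g'$ is bounded, so $f-\delta g'=\delta(g-g')$ is a bounded $V$--valued cocycle cohomologous to $f$. This completes the proof of Theorem \ref{sharp}. \qed

\end{document}
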